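\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{maintheorem}{Main Theorem (informal)}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\E}{\mathbb E}
\newcommand{\Ph}{\widehat{\mathbb P}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\aas}{a.a.s.\@ }
\newcommand{\ER}{Erd\H{o}s--R\'enyi }

\title{Giant Rearrangeable Sets in Random Temporal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a temporal \ER graph, the edges of $G_{n,p}$ appear one at a time in random order. Becker et al.\ showed that at $p=\log n/n$ there emerges a set of $n-o(n)$ vertices each of which can reach each other one. We ask when these vertices can all communicate at once. A set is \emph{rearrangeable} if, for every permutation of it, tokens placed on its vertices can travel to their destinations along temporal walks without ever sharing a vertex.

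We prove that $p=2\log_2 n/n$ is a sharp threshold for the existence of a rearrangeable set of size $n-o(n)$. This matches the bound obtained by counting subsets of edges. Hence a random sequence of switches, with $o(n)$ lines left empty, routes all permutations with asymptotically as few switches as the Bene\v{s} network.
\end{abstract}

\noindent\textbf{Keywords:} random temporal graph, sharp threshold, giant component, permutation routing, rearrangeable network

\section{Introduction}

The edges of a temporal graph are contacts that take place at specified times, and anything that travels through the graph must use them in chronological order. The basic question is whether one vertex can reach another. It is the right question for information, which can be copied freely. Packets, vehicles and physical qubits, however, occupy space and compete for the same contacts. For them one needs to know whether many journeys can be made \emph{simultaneously}.

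\paragraph*{Temporal \ER Random Graphs.}
Casteigts, Raskin, Renken and Zamaraev~\cite{CRRZ} studied the graph $G_{n,p}$ with its edges in uniformly random order. They found that a typical pair becomes connected at $p=\log n/n$, a typical vertex reaches all others at $2\log n/n$, and all pairs are connected at $3\log n/n$. Becker, Casteigts, Crescenzi, Kodric, Renken, Raskin and Zamaraev~\cite{Giant} proved that a set of $n-o(n)$ mutually reachable vertices already exists just above $\log n/n$. Later work determined the size of such sets below the threshold~\cite{ADL} and the lengths of temporal paths~\cite{BKL}, and treated geometric and inhomogeneous models~\cite{RGG,SBM,TIRG}. In all of these results the paths are free to overlap. Disjoint temporal walks have been studied from the algorithmic side~\cite{Klobas}.

\paragraph*{Rearrangeable Networks.}
Place a token on each vertex of a set $S$, and let each edge, at the moment it appears, either exchange the contents of its endpoints or do nothing. The temporal graph is then a sequence of switches, and $S$ is \emph{rearrangeable} if the switches can realize every permutation of $S$. This is the classical notion of connectivity in switching theory. It requires at least $\log_2 |S|!$ switches, and the recursive networks of Bene\v{s} and Waksman~\cite{Benes,Waksman} attain this bound asymptotically.

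Random switching networks have been studied as shuffling devices. Czumaj~\cite{Czumaj} showed that almost every network of logarithmic depth shuffles any $(1-\eps)n$ tokens almost uniformly. Mironov~\cite{Mironov} obtained total variation bounds for all $n$ tokens in a network of independent random switches. A small total variation distance implies that \emph{most} permutations are realized. The standard way to obtain \emph{all} of them is to concatenate two such networks, which doubles the number of switches. To our knowledge, no sharp threshold for realizing all permutations was known in a random network.

\subsection{Contributions}

We show that the counting bound is the only obstacle to a giant rearrangeable set.

\begin{maintheorem}
For every constant $c>0$, the largest rearrangeable set in a temporal \ER graph with $p=c\log_2 n/n$ has size
\begin{enumerate}[(i)]
\item at most $(c/2+o(1))\,n$ a.a.s., if $c<2$; and
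\item $n-o(n)$ a.a.s., if $c>2$.
\end{enumerate}
\end{maintheorem}

The set in (ii) is chosen before the permutation, and every token arrives exactly at its destination. As for the \emph{open} components of~\cite{Giant}, the walks may pass through vertices outside the set.

\subsection{Significance of the Results \& Techniques}

\textbf{Results.} The threshold equals $(2.885\ldots)\log n/n$, so it lies \emph{below} the threshold $3\log n/n$ for temporal connectivity. There is thus a range of $p$ in which some vertices cannot reach some others at all, while almost all vertices can already exchange tokens in every possible way. The known reachability thresholds are governed by the growth of the set reached from a vertex. This one is governed by entropy: each edge supplies one bit, and asymptotically none of these bits is wasted.

Two questions remain open. We do not know whether the theorem holds when the walks must stay inside the set. We also conjecture that the entire vertex set becomes rearrangeable at $3\log n/n$. Our proof needs $o(n)$ initially empty vertices and settles neither question. It is an existence proof and gives no efficient routing algorithm.

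\medskip\noindent
\textbf{Techniques.} A second moment computation, combined with concentration on the symmetric group, routes all but $n/\mathrm{polylog}\,n$ tokens of a typical permutation. The difficulty lies in the remaining tokens. In a designed network they could be sent through a small Bene\v{s} network. Here the empty vertices induce a graph far below the reachability threshold, so every leftover token has to cross the crowded part of the graph, where it displaces other tokens.

We reserve a sparse family of random \emph{lanes} through the crowd and leave their positions unexposed. A leftover token enters one lane and changes to another through a fresh edge. The obstacle is that the set of leftover tokens depends on the lanes in a way that we do not control. Our main tool is a repair algorithm which bounds the effect of this dependence by a budget. Whenever a pair of lanes is too biased to be used, exposing it refunds part of the budget. A token all of whose pairs are biased is routed directly through the crowd, and the refund pays for everyone it displaces. The algorithm fails with probability $e^{-\Omega(n)}$. As a result, the unroutable permutations are rare enough to be eliminated by $o(n\log n)$ further edges.

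Several ingredients are borrowed. We expose time intervals in separate phases, as in~\cite{Giant}. The character computation follows Diaconis and Shahshahani~\cite{DS}, and the online assignment of lanes is due to Feldman, Friedman and Pippenger~\cite{FFP}. Direct routes pass through a random intermediate vertex, as in Valiant's scheme~\cite{Valiant}. Fixing biased coordinates to regain density is familiar from lifting theorems~\cite{GPW}. The last step adapts a squaring argument of Erd\H{o}s and R\'enyi~\cite{ER}.

\subsection{Organization}

Section~\ref{sec:prelim} contains the definitions, the counting bound and the results that we quote. In Section~\ref{sec:main} we set up the phases and route almost all tokens around the lanes (Theorem~\ref{thm:almost}). Section~\ref{sec:repair} presents the repair algorithm (Theorem~\ref{thm:repair}). In Section~\ref{sec:threshold} we pass from almost all permutations to all of them and prove the main result (Theorem~\ref{thm:main}).

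\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the natural logarithm and put $L=\lceil\log n\rceil$. An event holds \emph{a.a.s.} if its probability tends to $1$, and $n$ is always assumed to be large. Total variation distance is denoted by $\dtv$.

\subsection{Temporal Graphs}

A \emph{temporal graph} is a graph whose edges carry distinct real time labels. A token sits on a vertex and may cross an incident edge at the time given by the label of that edge. Its itinerary is a \emph{temporal walk}. Walks are \emph{disjoint} if no two tokens are ever on the same vertex at the same time. Two tokens may cross an edge in opposite directions.

\begin{definition}
A vertex set $S$ is \emph{rearrangeable} if for every permutation $\pi$ of $S$ there are pairwise disjoint temporal walks from $u$ to $\pi(u)$, $u\in S$.
\end{definition}

Regard the edges as transpositions, listed in time order. If we apply exactly those transpositions whose edges are crossed by a family of disjoint walks, then every token follows its walk. Hence $S$ is rearrangeable if and only if every permutation of $S$ is the restriction of a \emph{subproduct}, that is, of the product of a subsequence. Adding edges preserves this property.

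\subsection{Random Temporal Graph Models}\label{sec:models}

In the model $\F_{n,p}$, each pair of vertices gets an independent uniform label in $[0,1]$ and is an edge if the label is at most $p$. We multiply all labels by $n$. Time then runs through $[0,np]$, and a pair appears in a given interval of length $s$ with probability $s/n$.

For some pairs we use a Poisson version, in which each pair has \emph{contacts} at the points of an independent Poisson process of rate $1/n$. We expose the time intervals in a fixed order, not necessarily the chronological one. A contact is \emph{genuine} if it is the first contact of its pair to be exposed. The time of the genuine contact of a pair has density at most $1/n$. We may therefore couple the two models so that every genuine contact is an edge of $\F_{n,p}$ with the same label. If $np=O(L)$, the expected number of contacts that are not genuine is $O(L^2)$, so \aas there are at most $L^3$ of them.

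\subsection{The Counting Bound}

\begin{lemma}\label{lem:count}
Let $c>0$ be constant and $p\le c\log_2 n/n$. Then \aas every rearrangeable set in $\G\sim\F_{n,p}$ has size at most $(c/2+o(1))n$.
\end{lemma}
\begin{proof}
A.a.s.\ $\G$ has $m\le(c/2+o(1))n\log_2n$ edges. There are at most $2^m$ subproducts, so a rearrangeable set $S$ satisfies $|S|!\le 2^m$.
\end{proof}

\subsection{Results from the Literature}

Besides Chernoff bounds and basic representation theory of the symmetric group $S_q$, we use the following four results.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:avg} \emph{Repeated averages} \cite[Theorem~1.1]{CDSZ}. Start with the vector $(1,0,\dots,0)\in\mathbb R^q$, and repeatedly replace two uniformly chosen distinct coordinates by their average. For fixed $\delta>0$, after at least $(\frac12+\delta)q\log_2q$ steps the $\ell^1$-distance to the uniform vector tends to $0$ in probability.
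\item\label{F:conc} \emph{Concentration} \cite[Theorem~5.1]{Talagrand}. If $X\subseteq S_q$ has density $a$, then the permutations that differ from every element of $X$ in more than $r$ positions have density at most $a^{-1}\exp(-r^2/(16q))$.
\item\label{F:hax} \emph{Independent transversals} \cite{Haxell}. If the vertices of a graph of maximum degree at most $\Delta\ge1$ are partitioned into classes of size at least $2\Delta$, then some independent set meets every class.
\item\label{F:FL} \emph{Characters} \cite{FL}. If $q$ is even, $\chi$ is an irreducible character of $S_q$ and $g$ is an involution without fixed points, then
\[
|\chi(g)|\le \frac{2^{q/2}(q/2)!}{\sqrt{q!}}\sqrt{\chi(1)}\le(2q)^{1/4}\sqrt{\chi(1)}.
\]
\end{enumerate}

\section{The Main Network}\label{sec:main}

Fix $\eps\in(0,1)$ and put
\[
\eta=\eps/1000,\qquad s=\eta\log n,\qquad t=(1+\eps)\log_2n,\qquad k=\lfloor n/L^{52}\rfloor,\qquad M=L^{15}.
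\]
We have made no attempt to optimize the exponents.

\paragraph*{Vertices.}
Set aside $118$ disjoint \emph{buffer classes} $C_1,\dots,C_{59}$ and $C_1',\dots,C_{59}'$ of size $\lfloor\eta n\rfloor$. Let $W$ be the set of remaining vertices and $N=|W|$. Fix a set $Z\subset W$ of $(1+o(1))n/L^{30}$ \emph{ports} such that $A=W\setminus Z$ has even size. Split $Z$ as evenly as possible into \emph{entry ports} $Z^-$ and \emph{exit ports} $Z^+$.

\paragraph*{Phases.}
Time is divided into six consecutive phases.
\begin{center}
\begin{tabular}{lll}
Phase & Duration & Pairs used\\\hline
Shuffle & $o(\log n)$ & inside $A$\\
Entry & $60$ windows of length $s$ & $W$--$C_1$, $C_1$--$C_2$, \dots, $C_{59}$--$W$, one per window\\
First half & $t$ & inside $W$\\
Bridge & $s$ & inside $W$\\
Second half & $t$ & inside $W$\\
Exit & $60$ windows of length $s$ & $W$--$C'_{59}$, \dots, $C'_2$--$C'_1$, $C'_1$--$W$, one per window
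\end{tabular}
\end{center}
The total duration is at most $(2+4\eps)\log_2n$. A pair that meets a buffer class is used in at most one window. Hence the windows of Entry and Exit give independent random bipartite graphs with edge probability $s/n$, independent of everything inside $W$. Inside $W$ we use Poisson contacts. We expose the two halves first, then Bridge, and then Shuffle. The contacts of the two halves form the \emph{main network} $\M$.

\subsection{Wires, Lanes and Ports}

Consider the period from the start of the first half to the end of the second. The contacts of $\M$ at a vertex cut this period into intervals. A \emph{wire} is a vertex together with one of these intervals. A \emph{trajectory} starts on a vertex of $W$, and at each contact of $\M$ that it meets it either stays or crosses. Trajectories with no common wire are disjoint.

A \emph{setting} assigns ``stay'' or ``cross'' to every contact of $\M$. It determines a trajectory from each vertex, and these trajectories partition the wires. Given $\M$, let $p_x(\omega)$ be the probability, for a uniformly random setting, that the trajectory starting at $x$ uses the wire $\omega$. Define $p'_y(\omega)$ in the same way for the trajectory ending at $y$. Then
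\begin{equation}\label{eq:stoch}
\sum_{x\in W}p_x(\omega)=\sum_{y\in W}p'_y(\omega)=1 .
\end{equation}
We call a trajectory of a uniformly random setting a \emph{lazy walk}.

Note that $2t\le6L$. A.a.s.\ $\M$ has at most $nL^2$ contacts. The expected number of trajectories that meet exactly $j$ contacts is at most $n(12L)^j/j!$, so \aas every trajectory uses at most $L^2$ wires. Once $\M$ is fixed, we assume that it has these two properties and at most $L^3$ contacts that are not genuine.

Take two lazy walks from distinct vertices that are independent given $\M$. They are on distinct vertices until they meet a common contact, and such a contact occurs at rate $1/n$. So, averaging over $\M$,
\begin{equation}\label{eq:meet}
\mathbb P[\text{the two walks meet a common contact}]\le 6L/n .
\end{equation}

\paragraph*{Lanes.}
Give each port $z$ its own independent uniformly random setting $h_z$, and write $H=(h_z)_{z\in Z}$. The \emph{lane} $Q_z$ is the trajectory from $z$ under $h_z$. Let $x_z$ be its position during Bridge and $e(z)$ its endpoint. Lanes may overlap.

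We shall fix $\M$ and the endpoints $e$, but not $H$. Let $\Ph$ be the law of $H$ given $(\M,e)$. Under $\Ph$ the settings $h_z$ are still independent. Fix a set $B\subseteq W\setminus e(Z)$ with $|B|=|A|$.

Three distributions on $W$ are attached to a port $z$:
\begin{itemize}
\item $\alpha_z$ is the law of the position during Bridge of a lazy walk starting at $z$;
\item $\alpha_z'$ is the same law for a lazy walk ending at the vertex $e(z)$;
\item $\beta_z$ is the law of $x_z$ under $\Ph$.
\end{itemize}
Call $z$ \emph{good} if all three are within total variation distance $1/100$ of the uniform law $\mathsf u$ on $W$, and $e(z)\ne e(y)$ for all other ports $y$.

\begin{lemma}[Good Ports]\label{lem:good}
A.a.s.\ all but $o(|Z|)$ ports are good.
\end{lemma}
\begin{proof}
By Markov's inequality, it suffices to show that a fixed port $z$ is good a.a.s. By~\eqref{eq:meet}, its endpoint is shared with probability at most $6L|Z|/n=o(1)$.

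Let $K(x,y)$ be the probability, given $\M$, that a lazy walk moves from $x$ to $y$ during the second half. The vectors $\alpha_z$, $K(x,\cdot)$ and $K(\cdot,y)$ arise from point masses by repeated averaging, the last one in reversed time. Each half \aas has at least $(\frac12+\frac\eps4)N\log_2N$ contacts. By~\ref{F:avg}, each of the three vectors has expected distance $o(1)$ from $\mathsf u$.

The joint law $J(x,y)=\alpha_z(x)K(x,y)$ of $(x_z,e(z))$ therefore satisfies $\E\,\dtv(J,\mathsf u\otimes\mathsf u)=o(1)$. Since $\beta_z$ is the conditional law of the first coordinate given the second,
\[
\E\,\dtv(\beta_z,\mathsf u)\le2\,\E\,\dtv(J,\mathsf u\otimes \mathsf u)=o(1).
\]
Finally, $\alpha'_z=K(\cdot,e(z))$, and the law of $e(z)$ given $\M$ has expected distance $o(1)$ from $\mathsf u$. Hence $\E\,\dtv(\alpha'_z,\mathsf u)=o(1)$ as well.
\end{proof}

\subsection{Routing Around the Lanes}

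\begin{definition}\label{def:adm}
Let $\sigma\colon A\to B$ be a bijection. We call $H$ \emph{$\sigma$-admissible} if
\begin{enumerate}[(a)]
\item every wire lies on at most $L^2$ lanes; and
\item for some $D\subseteq A$ with $|D|\le k$, there are pairwise wire-disjoint trajectories from $u$ to $\sigma(u)$, $u\in A\setminus D$, which use no wire of a lane and cross only genuine contacts.
\end{enumerate}
The trajectories in (b) form a \emph{partial routing} with \emph{defect set} $D$.
\end{definition}

\begin{theorem}[Partial Routing]\label{thm:almost}
A.a.s.\ $(\M,e)$ is such that all but an $\exp(-n/L^{105})$ fraction of the bijections $\sigma\colon A\to B$ satisfy $\Ph[H\text{ is $\sigma$-admissible}]\ge1/2$.
\end{theorem}

The counting bound enters the proof through the next lemma.

\begin{lemma}[Density of Subproducts]\label{lem:sub}
Fix $\delta>0$. Let $\tau_1,\dots,\tau_m$ be independent uniformly random transpositions in $S_q$, where $m\ge(1+\delta)q\log_2q$. With probability tending to $1$ as $q\to\infty$, their subproducts have density at least $\exp(-q^{2/3})$ in $S_q$.
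\end{lemma}
\begin{proof}
Let $\mu$ be the law of the product of a uniformly random subsequence. By Cauchy--Schwarz, the support of $\mu$ has density at least $1/Y$, where $Y=q!\sum_g\mu(g)^2$. By Markov's inequality, it suffices to show that $\E Y\le\exp(q^{0.6})+o(1)$.

For a partition $\lambda$ of $q$, let $R_\lambda$ be the corresponding unitary irreducible representation and $f_\lambda$ its dimension. Let $\rho_\lambda$ be its character at a transposition divided by $f_\lambda$. By Frobenius' formula (see~\cite{DS}),
\[
\rho_\lambda=\frac{\sum_i\lambda_i(\lambda_i-2i+1)}{q(q-1)}\le\sum_i\Big(\frac{\lambda_i}{q}\Big)^2 .
\]
The Fourier transform of $\mu$ at $\lambda$ is $\Pi_1\cdots\Pi_m$, where the $\Pi_i=(I+R_\lambda(\tau_i))/2$ are independent orthogonal projections. By Schur's lemma, $\E\Pi_i=\frac{1+\rho_\lambda}2I$. We apply Plancherel's formula and take the expectations of $\Pi_1,\Pi_2,\dots$ in turn:
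\[
\E Y=\sum_\lambda f_\lambda\,\E\operatorname{tr}(\Pi_m\cdots\Pi_2\Pi_1\Pi_2\cdots\Pi_m)=\sum_\lambda f_\lambda^2\Big(\frac{1+\rho_\lambda}2\Big)^m .
\]

\emph{Case 1: $\lambda_1=q-j$ with $x=j/q\le0.02$.} Here $(1+\rho_\lambda)/2\le1-x+x^2\le e^{-0.98x}$, and the $m$th power of this is at most $q^{-1.4j}$. For a given $j$, the squares $f_\lambda^2$ sum to at most $\binom qj^2j!\le q^{2j}/j!$. These partitions contribute at most $\sum_jq^{0.6j}/j!\le\exp(q^{0.6})$.

\emph{Case 2: $\lambda_1<0.98q$.} Fix a small $\theta=\theta(\delta)>0$, and let $yq$ be the number of boxes in rows of length at most $\theta q$. There are at most $1/\theta$ longer rows. A standard tableau is determined by the sets of entries of the long rows and a standard tableau on the other rows. Hence
\[
f_\lambda^2\le(1+1/\theta)^{2q}(yq)!\le e^{O(q)}q^{yq}.
\]
Suppose that $y\le1/200$. Since $\rho_\lambda\le\lambda_1/q<0.98$, we have $((1+\rho_\lambda)/2)^m\le0.99^m\le q^{-q/100}$, so the term is at most $e^{O(q)}q^{-q/200}$.

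Suppose instead that $y>1/200$. We use $\rho_\lambda\le(1-y)^2+\theta$. Convexity of $\log(1+v^2)$ on $[0,1]$ gives $(1+(1-y)^2)/2\le2^{-y}$, so $(1+\rho_\lambda)/2\le2^{-y}(1+\theta)$. For small $\theta$ the term is at most
\[
e^{O(q)}q^{-q(\delta y-(1+\delta)\log_2(1+\theta))}\le e^{O(q)}q^{-\delta q/400}.
\]
There are $e^{O(\sqrt q)}$ partitions of $q$, so Case 2 contributes $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
We first make the lanes consistent with each other. Order the ports and define trajectories $\widetilde Q_z$ in this order. At a contact already met by an earlier $\widetilde Q_y$, the trajectory $\widetilde Q_z$ obeys the choice made there. At any other contact it obeys $h_z$. Given $\M$, the $\widetilde Q_z$ are jointly distributed as the trajectories from $Z$ under a single uniformly random setting.

If $\widetilde Q_z\neq Q_z$, then $Q_z$ meets a contact of an earlier $\widetilde Q_y$. Given $\M$, these two are independent lazy walks. By~\eqref{eq:meet}, the expected number of such \emph{deviating} ports is at most $6L|Z|^2/n=O(n/L^{59})$.

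Now expose the $\widetilde Q_z$, together with the contacts that they meet, in time order. At every moment, $|A|$ vertices of $W$ are free of these trajectories. Name the free vertices by the elements of $A$. When some $\widetilde Q_z$ crosses to a free vertex, pass the name of that vertex to the vertex just vacated. Contacts between two free vertices have not been examined, so they form independent Poisson processes of rate $1/n$ on the pairs of names. Their number is Poisson with mean $2t\binom{|A|}2/n$, and \aas at least $(1+\eps/2)|A|\log_2|A|$.

Let $\widetilde B$ be the set of vertices that are free at the end. Each subproduct of these contacts gives a bijection $A\to\widetilde B$, which is realized by wire-disjoint trajectories avoiding the wires of all $\widetilde Q_z$. Let $X$ be the set of bijections obtained in this way.

Let $\mathcal E$ be the event that
\begin{itemize}
\item at most $n/L^{58}$ ports deviate;
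\item $X$ has density at least $\exp(-n^{2/3})$; and
\item every wire lies on at most $L^2$ lanes.
\end{itemize}
The first condition holds \aas by Markov's inequality, and the second by Lemma~\ref{lem:sub}. Given $\M$, the number of lanes on a wire is a sum of independent indicators, with mean at most $1$ by~\eqref{eq:stoch}. So the third holds \aas by a Chernoff bound. Consequently, \aas $(\M,e)$ satisfies $\Ph[\mathcal E]\ge0.9$. Fix such a pair.

Let $H\in\mathcal E$. As $B$ avoids $e(Z)$, we have $|B\setminus\widetilde B|\le n/L^{58}$. Choose a bijection $\iota\colon B\to\widetilde B$ that is the identity on $B\cap\widetilde B$. By~\ref{F:conc}, for all but an $\exp(n^{2/3}-k^2/(64n))$ fraction of the bijections $\sigma$, some element of $X$ differs from $\iota\circ\sigma$ in at most $k/2$ positions. Take the trajectories that realize this element, and discard
\begin{itemize}
\item the at most $k/2+n/L^{58}$ that do not end where $\sigma$ prescribes;
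\item the at most $n/L^{56}$ that use a wire of a deviating lane $Q_z$; and
\item the at most $2L^3$ that cross a contact that is not genuine.
\end{itemize}
At most $k$ trajectories are discarded, so $H$ is $\sigma$-admissible.

By Markov's inequality over $\sigma$, the fraction of bijections with $\Ph[\mathcal E\text{ and }H\text{ is not $\sigma$-admissible}]>0.4$ is at most $3\exp(n^{2/3}-k^2/(64n))\le\exp(-n/L^{105})$. Every other $\sigma$ has the required property.
\end{proof}

\section{The Repair Algorithm}\label{sec:repair}

In this section we route the defects. They reach the ports through the buffer classes, by means of the following lemma. Its proof is given in Section~\ref{sec:access}.

\begin{lemma}[Access to Ports]\label{lem:access}
There is $\gamma=\gamma(\eps)>0$ with the following property. Let $T,P\subseteq W$ be disjoint sets, chosen independently of the Entry edges, with $|P|\ge n/(3L^{30})$. A.a.s.\ there are a set $I\subseteq T$ with $|T\setminus I|\le n^{1-\gamma}$ and a deterministic online rule that does the following.

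Up to $2k$ distinct vertices of $I$ arrive one at a time. Upon its arrival, each is assigned $M$ elements of $P$ and a temporal path to each of them during Entry. The inner vertices of these paths lie in buffer classes, and paths assigned to different arrivals have no vertex in common.
\end{lemma}

Apply the lemma with $T=A$ and with $P$ the set of good entry ports. This gives a set $I\subseteq A$ and the \emph{entry rule}. Apply it also to Exit in reversed time, with $T=B$ and $P=\{e(z):z\in Z^+\text{ is good}\}$. This gives a set $O\subseteq B$ and the \emph{exit rule}. Both sets $P$ are large enough by Lemma~\ref{lem:good}.

For a bijection $\sigma\colon A\to B$, call $u$ \emph{active} if $u\in I$ and $\sigma(u)\in O$. Call $\sigma$ \emph{solvable} if there are disjoint temporal walks from $u$ to $\sigma(u)$, for all active $u$, that run between the start of Entry and the end of Exit. These walks must use edges of $\F_{n,p}$, so inside $W$ we let them cross only genuine contacts.

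\begin{theorem}[Repair]\label{thm:repair}
A.a.s.\ all but an $\exp(-n/L^{106})$ fraction of the bijections $\sigma\colon A\to B$ are solvable.
\end{theorem}

Fix $\M$, $e$ and the Entry and Exit edges so that all the statements above hold. Fix also a bijection $\sigma$ with $\Ph[H\text{ is $\sigma$-admissible}]\ge1/2$. We show that $\sigma$ is solvable with probability at least $1-e^{-n/2}$ over the Bridge contacts. For each admissible $H$, choose one partial routing once and for all, without looking at Bridge.

\paragraph*{Routes.}
Let $z$ be a good entry port and $z'$ a good exit port. We use two kinds of \emph{routes} from $z$ to $e(z')$.

A \emph{bridge route} follows $Q_z$ during the first half, crosses a genuine Bridge contact from $x_z$ to $x_{z'}$, and then follows $Q_{z'}$. Its wires are those of the two half-lanes, including the wires of both $x_z$ and $x_{z'}$ during Bridge. Such a route cannot meet the partial routing, but it exists only for special values of $(x_z,x_{z'})$.

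A \emph{direct route} is a trajectory from $z$ to $e(z')$. It always exists, but it may run into the partial routing.

\begin{lemma}[Direct Routes]\label{lem:direct}
Suppose that pairs $(z,z')$ of good entry and exit ports arrive one at a time, and that no port is repeated. A deterministic online rule can give each pair a direct route so that every wire lies on at most $L^2$ of these routes.
\end{lemma}
\begin{proof}
Both ports are good, so $\sum_x\min\{\alpha_z(x),\alpha'_{z'}(x)\}\ge1/2$. Choose $x$ with probability proportional to this minimum. For the first half, take a lazy walk starting at $z$, conditioned to be at $x$ during Bridge. For the second half, take a lazy walk ending at $e(z')$ under the same condition. The law of each half is at most twice the law of the corresponding unconditioned half. So this random route uses a wire $\omega$ with probability at most
\[
a_{z,z'}(\omega)=2p_z(\omega)+2p'_{e(z')}(\omega).
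\]

Let $c(\omega)$ be the number of routes chosen so far that use $\omega$. Let $a(\omega)$ be the sum of $a_{z,z'}(\omega)$ over the pairs served so far. Since $1+v\le e^v$, the random route does not increase the expectation of $\sum_\omega2^{c(\omega)}e^{-a(\omega)}$. Choose a route that does not increase this sum. The sum then never exceeds the number of wires, and $a(\omega)\le4$ by~\eqref{eq:stoch}. Hence $2^{c(\omega)}\le n^2$ for every $\omega$.
\end{proof}

\paragraph*{The Algorithm.}
The algorithm never fixes $H$ itself. It maintains a set $\HH$ of admissible values of $H$, together with prescribed values of $x_z$ for some \emph{exposed} ports $z$. The \emph{weight} of its state is
\[
w=\Ph\big[H\in\HH\ \big|\ x_z\text{ has its prescribed value for every exposed }z\big]\le1 .
\]
There are at most $(n+1)^k$ possible defect sets. Initially no port is exposed, and $\HH$ consists of the admissible $H$ with the most likely defect set $D$. Thus $w\ge\frac12(n+1)^{-k}$. The active vertices of $D$ are put into a queue. While the queue is not empty, remove a vertex $u$ from it and do the following.

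\begin{enumerate}
\item Obtain entry ports $z_1,\dots,z_M$ by giving $u$ to the entry rule. Obtain exit ports $z'_1,\dots,z'_M$ by giving $\sigma(u)$ to the exit rule. Start with an empty list of routes for $u$.
\item Go through the pairs $(z,z')=(z_i,z_i')$ until the list has $L^6$ routes or no pair is left. For $\xi$ in the support of $\beta_z\otimes\beta_{z'}$, let $\varphi(\xi)$ be the factor by which $w$ would change if we prescribed $(x_z,x_{z'})=\xi$.
\begin{enumerate}[(a)]
\item If $\varphi(\xi)\ge4$ for some $\xi$, prescribe the first such value.
\item Otherwise let $X=\{\xi:\varphi(\xi)\ge1/2\}$. Find $(x,y)\in X$ such that $xy$ has a genuine Bridge contact, and \emph{abort} if there is none. Prescribe $(x_z,x_{z'})=(x,y)$ and add the resulting bridge route to the list.
\end{enumerate}
\item If the list has fewer than $L^6$ routes, call $u$ \emph{blocked}. In this case:
\begin{enumerate}[(a)]
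\item Replace the list by direct routes for the first $L^6$ pairs, chosen by Lemma~\ref{lem:direct}. These use at most $L^8$ wires.
\item For $H\in\HH$, record for each of these wires which token of the partial routing uses it, if any. Restrict $\HH$ to the record of largest weight.
\item Put into the queue every active token in this record that has not been queued before.
\end{enumerate}
\end{enumerate}

All ties are broken by a fixed rule. Thus a run depends on Bridge only through the pairs chosen in Step 2(b).

\subsection{Correctness of the Repair Algorithm}

\begin{lemma}[Budget]\label{lem:budget}
Whichever elements of $X$ are chosen in Step 2(b), at most $2k$ vertices are ever queued.
\end{lemma}
\begin{proof}
Consider $\Phi=-\log w\ge0$. Initially $\Phi\le3kL$. The steps change it as follows.
\begin{itemize}
\item Step 2(a) decreases $\Phi$ by at least $1$. It is executed at least $M-L^6$ times for each blocked vertex.
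\item Step 2(b) increases $\Phi$ by at most $1$. It is executed at most $L^6$ times for each vertex.
\item Step 3(b) chooses among at most $(n+1)^{L^8}$ records, so it increases $\Phi$ by at most $2L^9$.
\end{itemize}
Suppose that some vertices have been processed and that $b$ of them were blocked. At most $k+bL^8$ vertices have then been queued, so
\[
0\le\Phi\le3kL+(k+bL^8)L^6-b\,(L^{15}-L^6-2L^9).
\]
This gives $b\le4k/L^9$, and hence $k+bL^8\le2k$. The bound holds after each processed vertex. By induction, the entry and exit rules are never asked to serve more than $2k$ vertices.
\end{proof}

\begin{lemma}[No Abort]\label{lem:abort}
The algorithm aborts with probability at most $e^{-n/2}$.
\end{lemma}
\begin{proof}
Consider an execution of Step 2(b). The ports $z$ and $z'$ have not been exposed before, and $\Ph$ is a product measure. Hence $\varphi$ has mean $1$ under $\beta=\beta_z\otimes\beta_{z'}$. Since $\varphi<4$ everywhere, $1\le\frac12+4\beta(X)$, so $\beta(X)\ge1/8$. Both ports are good, and therefore $|X|\ge(\frac18-\frac2{100})N^2\ge N^2/10$.

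Remove from $X$ the diagonal and the pairs that have a contact in $\M$. At least $N^2/25$ unordered pairs remain, and the first Bridge contact of any of them is genuine. For a fixed set $X$, the probability that none of them has a Bridge contact is at most $\exp(-sN^2/(25n))\le e^{-n}$.

The set $X$ is determined by the pairs chosen in the earlier executions of Step 2(b). By Lemma~\ref{lem:budget}, there are at most $2kL^6$ of these. So the sets $X$ that can occur belong to a family that does not depend on Bridge and has size at most $(n^2+1)^{2kL^6}=e^{o(n)}$. A union bound over this family completes the proof.
\end{proof}

\begin{lemma}[Disjoint Walks]\label{lem:disjoint}
If the algorithm does not abort, then $\sigma$ is solvable.
\end{lemma}
\begin{proof}
The final weight is positive, so some $H\in\HH$ has all the prescribed values. Fix it. Every queued vertex now has a list of $L^6$ routes, each with at most $2L^2$ wires.

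Each port belongs to at most one listed route. By Definition~\ref{def:adm}(a) and Lemma~\ref{lem:direct}, every wire therefore lies on at most $2L^2$ listed routes. Delete the routes that cross a contact of $\M$ that is not genuine. There are at most $L^3$ such contacts and two wires enter each, so at most $4L^5$ routes are deleted. Every list keeps at least $8L^4$ routes, and every route shares a wire with at most $4L^4$ others. By~\ref{F:hax}, we can choose one route from each list so that the chosen routes are pairwise wire-disjoint.

A queued token $u$ follows its Entry path to the start of its chosen route, then the route, and then its Exit path to $\sigma(u)$. An active token that was never queued is not in $D$. It waits during Entry, follows the partial routing of $H$, and waits during Exit.

These walks are disjoint. During Entry and Exit, this follows from Lemma~\ref{lem:access} and the facts that $A\cap Z=\emptyset$ and $B\cap e(Z)=\emptyset$. In between, the partial routing avoids the bridge routes because it avoids all lanes. An active token whose trajectory uses a wire of a direct route is recorded in Step 3(b), and so it was queued.
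\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:repair}]
By Theorem~\ref{thm:almost} and Lemmas~\ref{lem:abort} and~\ref{lem:disjoint}, the fraction of bijections that are not solvable has expectation at most $\exp(-n/L^{105})+e^{-n/2}$ over Bridge. Apply Markov's inequality.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:access}}\label{sec:access}

We need an online matching lemma from~\cite{FFP}, and include its short proof. Here $\Gamma(X)$ denotes the set of neighbours of $X$.

\begin{lemma}[Online Matching]\label{lem:online}
Suppose that in a bipartite graph every set $X$ of at most $2K$ left vertices satisfies $|\Gamma(X)|\ge2|X|$. Then up to $K$ distinct left vertices, arriving one at a time, can be matched upon arrival to distinct neighbours.
\end{lemma}
\begin{proof}
Let $R$ be the set of right vertices taken so far, and suppose that $|R|<K$. We maintain the invariant that $|\Gamma(X)\setminus R|\ge|X|$ for every set $X$ of at most $2K$ unmatched left vertices. Call such a set \emph{tight} if equality holds. A tight set satisfies $2|X|-|R|\le|X|$, so $|X|<K$. By submodularity, the union of two tight sets is tight.

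When $u$ arrives, let $X_0$ be the union of all tight sets not containing $u$. The invariant for $X_0\cup\{u\}$ shows that $u$ has a neighbour outside $R\cup\Gamma(X_0)$. Matching $u$ to this neighbour preserves the invariant.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:access}]
The last $30$ windows will funnel a dense set of vertices into $P$. The first $30$ will multiply the options of each arriving vertex. Below, $c$ denotes positive constants that depend only on $\eps$. A.a.s.\ all degrees in the $60$ bipartite graphs are at most $2L$.

\emph{The funnel.} Put $F_{60}=P$. For $i=59,\dots,30$, let $F_i$ consist of the vertices of $C_i$ with a neighbour in $F_{i+1}$, and choose one such neighbour as the \emph{parent} of each. Given $F_{i+1}$, the size of $F_i$ is binomial with mean at least $c\min\{n,L|F_{i+1}|\}$. By Chernoff bounds, \aas $|F_{30}|\ge cn$.

Following parents defines a map $f\colon F_{30}\to P$, whose fibres have size at most $(2L)^{30}$. Paths along parents that end at different elements of $P$ are vertex-disjoint.

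\emph{Thirty stages.} Put $U_0=T$, $U_i=C_i$ for $1\le i\le29$, and $U_{30}=P$. For $i\le29$, stage $i$ is the bipartite graph between $U_{i-1}$ and $U_i$ given by window $i$. In stage $30$, join $v\in U_{29}$ to $z\in P$ if $v$ has a neighbour in $f^{-1}(z)$ in window $30$. Given $f$, the edges of all stages are independent, and each has probability at most $L^{32}/n$. The expected degree of a vertex of $U_{29}$ in stage $30$ is at least $|F_{30}|s/(2n)\ge cL$.

Fix a small constant $c_0>0$ and put $G_{30}=P$. For $i=29,\dots,0$, let $G_i$ be the set of vertices of $U_i$ with at least $c_0L$ neighbours in $G_{i+1}$. By a Chernoff bound and downward induction, each vertex of $U_i$ lies outside $G_i$ with conditional probability at most $n^{-c}$. By Markov's inequality, \aas $|U_i\setminus G_i|\le n^{1-\gamma}$ for all $i$, where $\gamma>0$ is a constant. We take $I=G_0$.

\emph{Expansion.} In a given stage, the probability that some $j\le n/L^{33}$ vertices span at least $34j$ edges is at most
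\[
\Big[\frac{en}{j}\Big(\frac{jL^{32}}{n}\Big)^{34}\Big]^j\le\Big(\frac eL\Big)^j .
\]
Summing over $j$, we see that \aas this happens in no stage.

Put $d=\lceil\sqrt L\rceil$ and $K=2kd^{30}\le4n/L^{37}$. Consider the graph between $G_{i-1}$ and $G_i$, and a set $X\subseteq G_{i-1}$ with $1\le|X|\le2K$. If $|\Gamma(X)|<2d|X|$, then $X\cup\Gamma(X)$ has fewer than $3d|X|\le n/L^{33}$ vertices and spans at least $c_0L|X|>102\,d|X|$ edges. This is impossible, so $|\Gamma(X)|\ge2d|X|$.

\emph{The rule.} In each stage, replace every left vertex by $d$ copies and apply Lemma~\ref{lem:online}. An arriving vertex of $I$ receives $d$ private neighbours in $G_1$. Each of these then arrives in stage $2$ and receives $d$ private neighbours in $G_2$, and so on. No stage serves more than $K$ copies. In the end, the arriving vertex has $d^{30}\ge M$ private elements of $P$. Its paths to them run through its private vertices and then along parents, and they use successive windows.
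\end{proof}

\section{Sharp Threshold for Giant Rearrangeable Sets}\label{sec:threshold}

\begin{theorem}[Main Result]\label{thm:main}
The function $2\log_2n/n$ is a sharp threshold for the existence of a rearrangeable set of size $n-o(n)$. More precisely, there is a function $\zeta(n)=o(\log n/n)$ such that the largest rearrangeable set in $\G\sim\F_{n,p}$ has size
\begin{enumerate}[(i)]
\item at most $(c/2+o(1))n$ a.a.s., if $p\le c\log_2n/n$ for a constant $c<2$; and
\item $n-o(n)$ a.a.s., if $p\ge2\log_2n/n+\zeta(n)$.
\end{enumerate}
\end{theorem}

Part (i) is Lemma~\ref{lem:count}. For part (ii), it remains to deal with the bijections that are not solvable. The Shuffle phase offers polylogarithmically many rearrangements of the tokens, and we show that for every bijection one of them leads to a solvable instance.

\subsection{The Shuffle Phase}

Let $\ell=\lceil108\log_2L\rceil$, $\nu=(\log L)^2$ and $\delta=e^{-\nu/20}$. Shuffle consists of $4\ell$ \emph{layers} of length $\nu$, so its duration is $o(\log n)$. In each layer, consider the graph on $A$ formed by the pairs with a contact in that layer. Choose a maximum matching of this graph uniformly at random, and complete it uniformly at random to a perfect matching of $A$. By symmetry, these perfect matchings are uniformly distributed. They are independent of each other and of all the other phases.

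An edge of such a perfect matching is \emph{available} if its pair has a genuine contact in the layer.

\begin{lemma}[Available Edges]\label{lem:avail}
A.a.s.\ each layer has at most $\delta n+L^3$ unavailable edges.
\end{lemma}
\begin{proof}
Split $A$ into two parts of size $h\ge n/4$. Suppose that the graph of a layer has no matching of size at least $h-\delta n$ between them. By K\H{o}nig's theorem, there are sets $X$ and $Y$ in opposite parts, with no edge between them, such that $|X|\le|Y|$ and $|X|+|Y|>h+\delta n$. Then $j=|X|>\delta n$ and $|Y|\ge h/2$, and $Y$ omits fewer than $j$ vertices of its part. The probability that such sets exist is at most
\[
2\sum_{j>\delta n}\Big(\frac{eh}j\Big)^{2j}e^{-\nu j/8}\le2\sum_{j>\delta n}\big(e^{2}e^{-\nu/40}\big)^j=o(1/\ell).
\]
So \aas at most $\delta n$ edges are added in each completion. At most $L^3$ contacts are not genuine.
\end{proof}

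Group the layers into $\ell$ blocks of four, numbered backwards in time. Let $g_i$ be the permutation of $A$ obtained by switching all four matchings of block $i$. For $J\subseteq\{1,\dots,\ell\}$, let $g_J$ be the permutation obtained by switching exactly the blocks in $J$.

\begin{lemma}[Squaring]\label{lem:square}
A.a.s., for every bijection $\sigma\colon A\to B$ there is a set $J$ such that $\sigma\circ g_J^{-1}$ is solvable.
\end{lemma}
\begin{proof}
Let $q=|A|$, and let $g$ be an involution of $A$ without fixed points. By Fourier inversion and~\ref{F:FL}, every permutation $\pi$ of $A$ satisfies
\[
q!\,\mathbb P[g_i=\pi]\le\sum_\chi\chi(1)^2\Big(\frac{\chi(g)}{\chi(1)}\Big)^4\le\sum_\chi2q=:\kappa ,
\]
where $\chi$ runs over the irreducible characters of $S_q$. Thus $\kappa=e^{O(\sqrt n)}$.

Let $\mathcal U_0$ be the set of bijections that are not solvable. It does not depend on Shuffle, because Shuffle is exposed last. Define
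\[
\mathcal U_i=\{\sigma\in\mathcal U_{i-1}:\sigma\circ g_i^{-1}\in\mathcal U_{i-1}\},\qquad u_i=|\mathcal U_i|/q! .
\]
If $\sigma\notin\mathcal U_\ell$, then $\sigma\circ g_J^{-1}\notin\mathcal U_0$ for some $J$. So it suffices to show that $\mathcal U_\ell$ is empty.

The permutation $g_i$ is independent of $\mathcal U_{i-1}$, so $\E[u_i\mid\mathcal U_{i-1}]\le\kappa u_{i-1}^2$. With probability at least $1-\ell/n$, we therefore have $u_i\le n\kappa u_{i-1}^2$ for all $i$. By Theorem~\ref{thm:repair}, \aas $u_0\le\exp(-n/L^{106})$. Since $2^\ell\ge L^{108}$,
\[
n\kappa u_\ell\le(n\kappa u_0)^{2^\ell}\le\exp(-nL^2/2)<1/q! .
\]
Hence $\mathcal U_\ell=\emptyset$.
\end{proof}

\subsection{Upper Bound on the Threshold}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii)]
Fix $\eps\in(0,1)$ and let $p\ge(2+4\eps)\log_2n/n$, so that all six phases fit into $[0,np]$. Let $S$ be the set of vertices $u\in A\cap O$ such that, for every $J$,
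\begin{itemize}
\item $g_J(u)\in I$; and
\item a token starting at $u$ crosses only available edges when the blocks in $J$ are switched.
\end{itemize}
For a fixed $J$, each unavailable edge is crossed by at most two tokens. By Lemmas~\ref{lem:access} and~\ref{lem:avail}, a.a.s.
\[
|S|\ge N-2|Z|-n^{1-\gamma}-2^\ell\big(n^{1-\gamma}+8\ell(\delta n+L^3)\big)=N-o(n)\ge(1-\eps)n .
\]
Here we used that $2^\ell\le2L^{108}$, while $\delta$ is smaller than every power of $1/L$.

Let $\pi$ be any permutation of $S$. Since $S\subseteq A\cap B$, it extends to a bijection $\sigma\colon A\to B$. By Lemma~\ref{lem:square}, there is a set $J$ such that $\sigma'=\sigma\circ g_J^{-1}$ is solvable. During Shuffle, move each token $u\in S$ to $g_J(u)$. These walks are disjoint and use only available edges.

We have $g_J(u)\in I$ and $\sigma'(g_J(u))=\pi(u)\in O$, so $g_J(u)$ is active for $\sigma'$. The walks that solve $\sigma'$ now take every token $u\in S$ to $\pi(u)$. Thus $S$ is rearrangeable.

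This holds for every fixed $\eps$. Letting $\eps$ tend to $0$ sufficiently slowly gives the function $\zeta$.
\end{proof}

Finally, the theorem has a consequence for permutations of the whole vertex set.

\begin{corollary}
If $p\ge2\log_2n/n+\zeta(n)$, then \aas for every permutation $\pi$ of the vertex set of $\G\sim\F_{n,p}$, all but $o(n)$ of the pairs $(u,\pi(u))$ can be joined by pairwise disjoint temporal walks.
\end{corollary}
\begin{proof}
Let $S$ be a rearrangeable set of size $n-o(n)$. The restriction of $\pi$ to $S\cap\pi^{-1}(S)$ extends to a permutation of $S$.
\end{proof}

\end{document}
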